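\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem \restatednumber}
\newcommand{\restatednumber}{}
\newenvironment{thm}[1]
  {\renewcommand{\restatednumber}{#1}\begin{restated}}{\end{restated}}

\newcommand{\A}{{\mathbb{A}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Ocal}{{\mathcal{O}}}
\newcommand{\pfrak}{{\mathfrak{p}}}
\newcommand{\qfrak}{{\mathfrak{q}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{{\textup{id}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\title{On periodic orbits and their secant vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Whang's effective universal bound for integral periodic orbits in a fixed ambient scheme, based on the fact that the sides of a closed polygon sum to zero. The proof needs no flatness hypothesis, and for polynomial maps of $\Z^n$ it lowers the bound from a triple exponential to $6^{n^2+n}$.
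\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}
\subsection{\unskip}
The subject of this note is a theorem of Whang \cite{whang} on the sizes of periodic orbits of integral points. Let $S$ be a set of self-maps of a set $X$, let $\langle S\rangle$ be the monoid they generate, and write $\Ocal_S(x)=\{f(x):f\in\langle S\rangle\}$ for $x\in X$. Following \cite{whang}, we call $x$ \emph{$S$-periodic} if $\Ocal_S(x)$ is finite and is permuted by each member of $\langle S\rangle$. We first state the most concrete case.

\begin{theorem}\label{affine}
Let $S$ be any set of polynomial maps $\Z^n\to\Z^n$ with integer coefficients. Every $S$-periodic point $x\in\Z^n$ satisfies
$$|\Ocal_S(x)|\leq 6^{n^2+n}.$$
For fixed $n$ and finite $S$, one can decide in polynomial time whether a given point is $S$-periodic.
\end{theorem}

This is \cite[Theorem 1.1]{whang}, except that the constant obtained there is $(2^{n(n+2)2^n})!\,(3^{n(n+2)3^n})!$. For comparison, the signed permutations of the coordinates have orbits of size $2^nn!$.

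In general, let $k$ be a domain of characteristic zero that is finitely generated as a ring, and let $V$ be a separated scheme of finite type over $k$. For a maximal ideal $\pfrak$ of $k$, write $\kappa(\pfrak)=k/\pfrak$, and let $\kappa(\pfrak)[\eps]$ be the ring of dual numbers, in which $\eps^2=0$. Fix maximal ideals $\pfrak,\qfrak$ with different residue characteristics, and put
$$N_\pfrak=|V(\kappa(\pfrak)[\eps])|,\qquad N_\qfrak=|V(\kappa(\qfrak)[\eps])|,\qquad C(V,k)=N_\pfrak^{N_\pfrak}N_\qfrak^{N_\qfrak},$$
with $0^0=1$. Here and below, all points and morphisms are taken over $k$. The main theorem is the following.

\begin{theorem}\label{main}
The constant $C(V,k)$ is finite and effectively computable. If $X$ is a locally closed subscheme of $V$ and $S$ is any set of endomorphisms of $X/k$, then every $S$-periodic point $x\in X(k)$ satisfies
$$|\Ocal_S(x)|\leq C(V,k).$$
\end{theorem}

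For $V$ flat over $k$, and with another constant, this is \cite[Theorem 1.2]{whang}. Bounds for a single map were found earlier by Morton--Silverman \cite{ms} on the projective line, by Pezda \cite{pezda} on affine spaces, and by Fakhruddin \cite{fakhruddin} and Hutz \cite{hutz} on more general schemes. Kang \cite{kang} gives an elementary proof for a single polynomial map of $\Z^n$. Bell--Tucker \cite[Proposition 2.2]{bt} prove a related finiteness statement for groups of automorphisms by $p$-adic interpolation.

Whang's proof has three steps. As in \cite{fakhruddin}, the orbit is first made into a reduced subscheme $Z$, on which the maps become automorphisms. Next comes the nonlinear Selberg lemma of Bass--Lubotzky \cite{bl}, proved by following a unipotent automorphism through all the infinitesimal neighbourhoods of a closed point. This embeds $\Aut(Z/k)$ in a group of permutations of points with values in finite rings. Those rings depend on $Z$, so the last step bounds the point counts uniformly over the rings that can occur.

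Our proof does without these steps. It applies the pigeonhole principle to $\langle S\rangle$ itself, acting on tangent vectors. For $x\in X(k)$, let $T_\pfrak(x)$ be the fibre of $X(\kappa(\pfrak)[\eps])\to X(\kappa(\pfrak))$ over the reduction of $x$. This is the Zariski tangent space, at that reduction, of $X$ modulo $\pfrak$. Theorem \ref{main} follows at once by counting from the next statement.

\begin{theorem}\label{rigid}
Let $k$ be a Noetherian domain with maximal ideals $\pfrak,\qfrak$ of different residue characteristics. Let $S$ be a set of endomorphisms of a separated $k$-scheme $X$, and let $x\in X(k)$ be $S$-periodic. If $f,g\in\langle S\rangle$ agree on $T_\pfrak(x)$ and on $T_\qfrak(x)$, then $f(x)=g(x)$.
\end{theorem}

The idea is easiest to see in $\Z^n$. One reduces to the case where $f$ rotates a polygon with a prime number $\ell$ of vertices, $g$ fixes the vertices, and the two maps agree to first order modulo a prime $p\neq\ell$. Divide the sides of the polygon by the greatest common divisor of all their coordinates, and reduce modulo $p$. The resulting \emph{secant vectors} sum to zero and are not all zero. They are rotated by the derivative of $f$ and fixed by that of $g$, so they are all equal. This is impossible, as $p\neq\ell$.

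Reduction modulo primes and passage to an element of prime order go back to Minkowski \cite{minkowski}, and two primes are used in the same way in \cite{bl,ms,whang}. Linearizing along a cycle is also familiar: for $g=\id$ on $\Z^n$, the computation above is essentially Case 1 in the proof of \cite[Theorem 1.1]{kang}. We add two observations. First, secant vectors can be formed on any scheme, however singular, if division by the greatest common divisor is replaced by a linear functional on an ideal. Second, comparing $f$ with another map $g$, rather than with the identity, removes the need for automorphisms.

Theorem \ref{rigid} also gives back \cite[Theorem 1.3]{whang}, from which Whang derives his bound. We do not need it for Theorem \ref{main}.

\begin{theorem}\label{aut}
Let $(V,k)$ be as in Theorem \ref{main}, let $\Ocal\subseteq V(k)$ be finite, and let $Z_\Ocal$ be the union of the images of these sections, with its reduced structure. Then
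$$|\Aut(Z_\Ocal/k)|\leq N_\pfrak!\,N_\qfrak!\leq C(V,k).$$
\end{theorem}

Effectivity has the same meaning as in \cite{whang}. The ring $k$ is given by generators and relations, and $V$ by finitely many explicitly presented affine charts, together with their overlaps and gluing maps. With the same conventions over $\bar\Q$, we recover \cite[Theorem 1.4]{whang}.

\begin{theorem}\label{decide}
Given a variety $V/\bar\Q$, a finite set $S$ of its endomorphisms, and a point $x\in V(\bar\Q)$, one can decide whether $x$ is $S$-periodic.
\end{theorem}

\subsection{Acknowledgements}
Apart from the constants and the omission of flatness, Theorems \ref{affine}, \ref{main}, \ref{aut} and \ref{decide} are due to Whang \cite{whang}. So is the deduction of decidability that we recall in Section \ref{sect:2.3}.

\section{Proofs of the main results}\label{sect:2}

Section \ref{sect:2.1} contains our only lemma. In Section \ref{sect:2.2} we deduce Theorems \ref{rigid} and \ref{main}, and then Theorem \ref{aut}. Sections \ref{sect:2.3} and \ref{sect:2.4} treat Theorems \ref{decide} and \ref{affine}.

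\subsection{Secant lemma}\label{sect:2.1}
Let $k$ be a Noetherian domain, $\pfrak$ a maximal ideal with residue field $\kappa$, and $X$ a separated $k$-scheme. Given $x\in X(k)$, let $A$ be the local ring of $X$ at the point $x(\pfrak)$, and let $a\mapsto\bar a$ be its residue map onto $\kappa$. Recall that, for a local $k$-algebra $R$, the points of $X(R)$ sending the closed point to $x(\pfrak)$ correspond to the local $k$-homomorphisms $A\to R$. Thus $T_\pfrak(x)$ consists of the maps $a\mapsto\bar a+v(a)\eps$, where $v\colon A\to\kappa$ is $k$-linear and
\begin{equation}\label{leibniz}
v(ab)=\bar a\,v(b)+\bar b\,v(a).
\end{equation}
We identify such a point with $v$. An endomorphism $f$ of $X/k$ that fixes the reduction of $x$ induces $f^*\colon A\to A$, and acts on $T_\pfrak(x)$ by $v\mapsto v\circ f^*$.

\begin{lemma}\label{secant}
Let $\ell$ be a positive integer that is nonzero in $\kappa$. Let $f,g$ be endomorphisms of $X/k$, and let $x_i\in X(k)$, for $i\in\Z/\ell\Z$, satisfy
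$$f(x_i)=x_{i+1}\quad\text{and}\quad g(x_i)=x_i.$$
If $f$ and $g$ agree on $T_\pfrak(x_0)$, then $x_1=x_0$.
\end{lemma}

\begin{proof}
Since $f$ and $g$ agree on the zero vector of $T_\pfrak(x_0)$, both fix the reduction of $x_0$. So all the $x_i$ have the same reduction. If $A$ is the local ring of $X$ at that point, each $x_i$ gives a local $k$-homomorphism $A\to k_\pfrak$, written $a\mapsto a(x_i)$. Put
$$s_i(a)=a(x_{i+1})-a(x_i),$$
and let $D$ be the ideal of $k_\pfrak$ generated by the $s_i(a)$, for all $i$ and all $a\in A$.

Suppose that $x_1\neq x_0$. As $X$ is separated and $k$ is a domain, these sections differ at the generic point of $\Spec k$, so $D\neq0$. By Nakayama's lemma $D/\pfrak D\neq0$, so there is a nonzero $k_\pfrak$-linear map $\lambda\colon D\to\kappa$. The $k$-linear maps $v_i=\lambda\circ s_i$ are then not all zero. Applying $\lambda$ to the identity
$$s_i(ab)=a(x_{i+1})\,s_i(b)+b(x_i)\,s_i(a)$$
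shows that $v_i$ satisfies \eqref{leibniz}, so $v_i\in T_\pfrak(x_0)$. Since $s_i\circ f^*=s_{i+1}$ and $s_i\circ g^*=s_i$, the hypothesis gives
$$v_{i+1}=v_i\circ f^*=v_i\circ g^*=v_i.$$
But $\sum_i s_i=0$, so $\ell v_0=\sum_i v_i=0$. Hence every $v_i$ is zero, a contradiction.
\end{proof}

\subsection{Orbits of integral points}\label{sect:2.2}
We turn to Theorems \ref{rigid}, \ref{main} and \ref{aut}.

\begin{thm}{\ref{rigid}}
Let $k$ be a Noetherian domain with maximal ideals $\pfrak,\qfrak$ of different residue characteristics. Let $S$ be a set of endomorphisms of a separated $k$-scheme $X$, and let $x\in X(k)$ be $S$-periodic. If $f,g\in\langle S\rangle$ agree on $T_\pfrak(x)$ and on $T_\qfrak(x)$, then $f(x)=g(x)$.
\end{thm}

\begin{proof}
Choose $m\geq1$ such that $g^m$ is the identity on $\Ocal_S(x)$. The maps $g^{m-1}\circ f$ and $g^m$ still agree on both tangent spaces, and $g^{m-1}$ is injective on $\Ocal_S(x)$. We may therefore replace $f,g$ by these maps, and assume that $g$ fixes $\Ocal_S(x)$ pointwise. Then $g$ sends each of $T_\pfrak(x)$ and $T_\qfrak(x)$ into itself, so by induction $f^j$ and $g^j$ agree on both spaces for all $j\geq1$.

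Suppose that $x$ has exact period $r>1$ under $f$, and let $\ell$ be a prime factor of $r$. It is nonzero in $\kappa(\pfrak)$ or in $\kappa(\qfrak)$. Apply Lemma \ref{secant} at that ideal to the maps $f^{r/\ell},g^{r/\ell}$ and the points $x_i=f^{ir/\ell}(x)$. We get $f^{r/\ell}(x)=x$, contrary to the definition of $r$. Thus $f(x)=x=g(x)$.
\end{proof}

For the rest of this subsection, $k$ is a finitely generated domain of characteristic zero and $V$ is separated of finite type over $k$.

\begin{thm}{\ref{main}}
The constant $C(V,k)$ is finite and effectively computable. If $X$ is a locally closed subscheme of $V$ and $S$ is any set of endomorphisms of $X/k$, then every $S$-periodic point $x\in X(k)$ satisfies $|\Ocal_S(x)|\leq C(V,k)$.
\end{thm}

\begin{proof}
By the Nullstellensatz over $\Z$, a field that is finitely generated as a ring is finite. So all maximal ideals of $k$ have finite residue fields. Let $\pfrak$ be one of them, with residue characteristic $p$. The nonzero ring $k[1/p]$ also maps to a finite field, and the kernel of this map on $k$ serves as $\qfrak$. Such a pair can be found by searching the finite fields for solutions of the relations defining $k$. The rings $\kappa(\pfrak)[\eps]$ and $\kappa(\qfrak)[\eps]$ are finite and local, so the points of $V$ over them are finite in number and can be listed chart by chart. This computes $C(V,k)$.

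The scheme $X$ is separated, and $X(R)\subseteq V(R)$ for every $k$-algebra $R$. By Theorem \ref{rigid}, the point $f(x)$, for $f\in\langle S\rangle$, is determined by the two maps
$$T_\pfrak(x)\to X(\kappa(\pfrak)[\eps])\quad\text{and}\quad T_\qfrak(x)\to X(\kappa(\qfrak)[\eps])$$
that $f$ induces. The first is a map between fixed sets of size at most $N_\pfrak$, and the second between fixed sets of size at most $N_\qfrak$. So there are at most $N_\pfrak^{N_\pfrak}N_\qfrak^{N_\qfrak}$ possibilities for $f(x)$.
\end{proof}

\begin{thm}{\ref{aut}}
For every finite set $\Ocal\subseteq V(k)$, we have
$$|\Aut(Z_\Ocal/k)|\leq N_\pfrak!\,N_\qfrak!\leq C(V,k).$$
\end{thm}

\begin{proof}
Write $Z=Z_\Ocal$ and $G=\Aut(Z/k)$. Each $y\in\Ocal$ is a closed immersion, because $V$ is separated. As $\Spec k$ is irreducible and reduced, any section of $Z$ factors through some $y\in\Ocal$, and hence equals $y$. Thus $Z(k)=\Ocal$, and every point of $\Ocal$ is $G$-periodic.

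Suppose that $f\in G$ acts trivially on $Z(\kappa(\pfrak)[\eps])$ and $Z(\kappa(\qfrak)[\eps])$. By Theorem \ref{rigid} with $g=\id$, it fixes every $y\in\Ocal$. The equalizer of $f$ and $\id$ is then a closed subscheme containing every point of the reduced scheme $Z$, so $f=\id$. Hence $G$ embeds in the product of the symmetric groups of these two sets, whose sizes are at most $N_\pfrak$ and $N_\qfrak$.
\end{proof}

\subsection{Deciding periodicity}\label{sect:2.3}
Here we follow \cite[Section 2.3]{whang}.

\begin{thm}{\ref{decide}}
Given a variety $V/\bar\Q$, a finite set $S$ of its endomorphisms, and a point $x\in V(\bar\Q)$, one can decide whether $x$ is $S$-periodic.
\end{thm}

\begin{proof}
Finitely many polynomial identities certify that the charts of $V$ glue to a separated scheme, and that $x$ and the members of $S$ are morphisms. Find such identities by search, and let $k\subset\bar\Q$ be the ring generated by their coefficients and those of the data. Then $(V,S,x)$ has a separated model of finite type over $k$, whose $k$-points inject into $V(\bar\Q)$. Let $C$ be the constant of Theorem \ref{main} for this model.

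Start a list with $x$. Take the listed points in turn, apply each member of $S$ to them, and append any new values. If the list acquires more than $C$ points, stop: $x$ is not $S$-periodic. Otherwise the process ends with the list $\Ocal_S(x)$, and the values already computed show whether each member of $S$ permutes it. In either case, at most $C|S|$ evaluations are made.
\end{proof}

\subsection{The affine case}\label{sect:2.4}
On affine space, the maps on tangent vectors can be counted more economically.

\begin{thm}{\ref{affine}}
Let $S$ be any set of polynomial maps $\Z^n\to\Z^n$ with integer coefficients. Every $S$-periodic point $x\in\Z^n$ satisfies $|\Ocal_S(x)|\leq 6^{n^2+n}$. For fixed $n$ and finite $S$, one can decide in polynomial time whether a given point is $S$-periodic.
\end{thm}

\begin{proof}
Let $J_f$ denote the Jacobian matrix of $f\in\langle S\rangle$. For $p\in\{2,3\}$ and $u\in\F_p^n$, we have
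$$f(x+\eps u)=f(x)+\eps J_f(x)u\quad\text{in }\F_p[\eps]^n.$$
By Theorem \ref{rigid} for $\A^n$ over $\Z$, the point $f(x)$ is therefore determined by the residues modulo $6$ of the $n+n^2$ entries of $f(x)$ and $J_f(x)$. This gives the bound.

Now fix $n$ and run the algorithm of Section \ref{sect:2.3} with $C=6^{n^2+n}$. It makes at most $C|S|$ evaluations, so the number of arithmetic operations is polynomial in the size of the input. If the polynomials are given by their full lists of coefficients, the same holds for the number of bit operations, since every point computed arises from $x$ by at most $C$ successive evaluations.
\end{proof}

\end{document}
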